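\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}.\ }

\title[A short proof of type II blow up]{A short proof of type II blow up for the cubic heat equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schweyer's theorem on the energy critical equation $\partial_tu=\Delta u+u^3$ in $\R^4$: there are radial solutions, with energy just above that of the ground state, which concentrate one bubble at the scale $\la(t)\sim c\,(T-t)|\log(T-t)|^{-2}$ and leave a remainder in $\dot H^1\cap\dot H^2$. No approximate solution is built. Blow up follows from a single energy inequality for $\partial_tu$, in which no logarithm appears. The sharp speed is found afterwards, by integrating the solution against the backward heat kernel.
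\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+u^3,\qquad (t,x)\in[0,T)\times\R^4,
\end{equation}
is the gradient flow of the energy
$$E(u)=\frac12\int_{\R^4}|\nabla u|^2dx-\frac14\int_{\R^4}u^4dx.$$
The equation and the energy are both invariant under the scaling $u\mapsto\mu u(\mu^2t,\mu x)$. The Aubin--Talenti bubbles
$$Q_\la(r)=\frac1\la Q\Big(\frac r\la\Big),\qquad Q(r)=\frac1{1+r^2/8},\qquad r=|x|,$$
are stationary solutions. A blow up at time $T$ is of type II if $\sqrt{T-t}\,\|u(t)\|_{L^\infty}$ is unbounded.

Filippas, Herrero and Vel\'azquez \cite{FHV} predicted by matched asymptotics that a bubble can collapse in finite time, with a discrete family of possible speeds. Schweyer \cite{S} proved that the first of these speeds occurs. He used the energy method of \cite{RR,MRR}, in the form given to it in \cite{HR,RS}. A second construction, by inner--outer gluing, is due to del Pino, Musso, Wei and Zhou \cite{DMWZ}. Li, Sun and Wang \cite{LSW} extended the method of \cite{S} to the second speed. More recently, T.~Kim \cite{K} showed that a radial blow up which is bounded in $\dot H^1$ carries exactly one bubble; his result does not determine the speed. In dimensions six and higher, the energy critical heat equation has no such blow up \cite{KM,JK}.

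The constructions in \cite{S,DMWZ} are long. Each starts from an approximate solution that is accurate enough to encode the logarithm in the speed, and then controls the error to the same accuracy. Our purpose is to show that neither task is necessary.

\subsection{Statement of the result}
We prove the main theorem of \cite{S}, with smooth compactly supported data.

\begin{theorem}[Type II blow up]\label{main}
For every $\alpha^*>0$ there is a radial $u_0\in C_c^\infty(\R^4)$ with
\begin{equation}\label{energy}
E(Q)<E(u_0)<E(Q)+\alpha^*
\end{equation}
whose solution of \eqref{eq} has a type II blow up at a time $T<\infty$. There are $u^*\in\dot H^1$, a constant $c=c(u_0)>0$ and a function $\la(t)>0$ such that, as $t\to T$,
\begin{equation}\label{conv}
\nabla\big[u(t)-Q_{\la(t)}\big]\to\nabla u^*\quad\text{in }L^2,
\end{equation}
\begin{equation}\label{law}
\la(t)=c\,(1+o(1))\,\frac{T-t}{|\log(T-t)|^2}.
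\end{equation}
Moreover $\Delta u^*\in L^2$.
\end{theorem}

\noindent{\it Comments on the proof}

\medskip\noindent
{\it 1. The method.} We work with $v=\partial_tu$, which solves $\partial_tv=\Delta v+3u^2v$, and write $v=-a\,\partial_\la Q_\la+g$. Thus $a$ is close to $-\la_t$. One energy inequality bounds $g$ in $\dot H^1$. Since $\partial_\la Q_\la\notin L^2$, its dissipation also shows that $a$ varies more slowly than $\sqrt\la$, and this already forces blow up. The remainder $w=u-Q_\la$ is recovered from $v$ at each time by solving a radial ODE.

Once $T$ is known to be finite, let $m(t)$ be the mean of $w(t)$ against the backward heat kernel based at $(T,0)$. The ODE gives $m\simeq-2a|\log(T-t)|$, and the heat equation gives $(T-t)m_t\simeq2a$. These two relations yield \eqref{law}. Rough bounds suffice here, because $m$ is larger than $a$ by a logarithm.

\medskip\noindent
{\it 2. Comparison with earlier proofs.} The proof in \cite{S} uses a third order profile with a radiation correction, two localizations of this profile, energy estimates in $\dot H^1$, $\dot H^2$ and $\dot H^4$ with logarithmic weights, a fourth order coercivity estimate, and a corrected modulation law. Here there is one energy estimate, and the first corrector $T_1$ serves only as a comparison function and in the initial data. In contrast with gluing, there is no linear parabolic theory to develop and no nonlocal equation to invert. Apart from standard Sobolev space tools, we quote only the local Cauchy theory and Sturm's oscillation theorem. Radial symmetry is used throughout.

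\medskip\noindent
{\it 3. Borrowed ideas.} Modulation combined with a higher order energy, the corrector $T_1$, and the small constant gained by truncating the resonance come from \cite{RR,MRR,RS,S}. The shooting argument is that of \cite{CMM,HR,S}. A nonlinear derivative of the solution is taken as the unknown, for other equations, in \cite{GNT,KKO}. The remainder is controlled through $\|\partial_tu\|_{L^2}$ in \cite{CMR,KM,JK}. Finally, $m$ is the projection on the constant mode in self-similar variables. Such projections underlie the formal matching in \cite{FHV} and the spectral analysis of the Keller--Segel system in \cite{CGMN}. Our contribution is to combine these tools so that existence is separated from the computation of the speed.

\medskip\noindent{\bf Notations.}
All functions are radial. We write $\int f=\int_0^\infty f\,r^3dr$, $(f,h)=\int fh$, $\|f\|^2=(f,f)$ and $\jr=1+r$. For $f\in\dot H^1$, the Cauchy--Schwarz and Hardy inequalities give
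\begin{equation}\label{hardy}
\sup_r r|f(r)|\le\|\nabla f\|,\qquad \|f/r\|\le\|\nabla f\|.
\end{equation}
We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_B=\chi(\cdot/B)$.

Three parameters are chosen in this order: $K$ large, $\delta$ small, $b_0$ small. {\it The letter $C$ denotes absolute constants. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $K$, but not on $\delta$ or $b_0$.}

Let $H^\infty=\bigcap_kH^k$. We use the following form of the local theory \cite[Chapter 15]{Ta}. Each $u_0\in H^\infty$ generates a unique maximal solution $u\in C^\infty([0,T);H^\infty)$. On compact time intervals it depends continuously on $u_0$ in every $H^k$, $k\ge3$. If $T<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded.

\section{The linearized operator}

Let
$$H_\la=-\Delta-3Q_\la^2,\qquad Z_\la=-\partial_\la Q_\la=\frac1{\la^2}Z\Big(\frac r\la\Big),\qquad Z=Q+rQ'=\frac{1-r^2/8}{(1+r^2/8)^2},$$
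and $H=H_1$. Then $HZ=0$, $|Z|\le Q$, and $Z=-8r^{-2}+O(r^{-4})$ at infinity. In particular
\begin{equation}\label{res}
Z\in\dot H^1,\qquad Z\notin L^2,\qquad \widetilde Z:=-\partial_\la Z_\la|_{\la=1}=2Z+rZ'\in H^1,
\end{equation}
since the term in $r^{-2}$ cancels in $\widetilde Z$. For $f\in\dot H^1$, the notation $(Hf,f)$ stands for $\int|\nabla f|^2-3Q^2f^2$. This quantity does not change when a multiple of $Z$ is added to $f$.

\subsection{Inversion of $H$}

\begin{lemma}[Green's formula]\label{green}
For $f$ continuous on $[0,\infty)$, the equation $Hh=f$ has a unique solution $h=\cG f$ which is bounded near $0$ and vanishes at $r=1$. It satisfies
\begin{equation}\label{G}
|\cG f(r)|\le C\jr\sup_z z|f(z)|,\qquad |\cG f(r)|\le C(1+|\log r|)^{1/2}\|f\|.
\end{equation}
The function $T_1=-\cG Z$ is smooth on $\R^4$, and
\begin{equation}\label{T1}
|T_1+4\log\jr|\le C,\qquad |\partial_r^kT_1|\le C\jr^{-k}\quad(1\le k\le3).
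\end{equation}
\end{lemma}

\begin{proof}
Note that $Z(1)\neq0$. Let $\Gamma$ solve $H\Gamma=0$ on $(0,\infty)$ with $\Gamma(1)=0$ and $r^3(\Gamma Z'-\Gamma'Z)=1$. Integrating $(\Gamma/Z)'=-r^{-3}Z^{-2}$ near $0$ and near $\infty$, we find that $r^2\Gamma\to\frac12$ at $0$ and that $\Gamma=\frac1{16}+O(r^{-2}\log r)$ at $\infty$. Uniqueness follows, and variation of constants gives
$$\cG f(r)=\Gamma(r)\int_0^rfZ\,z^3dz-Z(r)\int_1^rf\,\Gamma\,z^3dz.$$
Insert $|Z|\le C\jr^{-2}$ and $|\Gamma|\le C(1+r^{-2})$. The first bound in \eqref{G} follows by direct integration and the second by Cauchy--Schwarz.

For $f=Z$ the second term of the formula is bounded, and $\int_0^rZ^2z^3dz=64\log r+O(1)$ at infinity. This gives the first part of \eqref{T1}. Smoothness follows from the equation $\Delta T_1=Z-3Q^2T_1$. Integrating this equation gives $r^3T_1'=O(r^2)$ at infinity, and the equation then bounds $T_1''$ and $T_1'''$.
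\end{proof}

\subsection{Coercivity}
By Sturm's oscillation theorem \cite[Chapter 14]{We}, the number of negative eigenvalues of $H$ on radial functions equals the number of zeros of $Z$ in $(0,\infty)$, which is one. We write $H\psi=-\zeta\psi$ with $\zeta>0$, $\psi>0$ and $\|\psi\|=1$. The functions $\psi$ and $\psi'$ decay exponentially, and
\begin{equation}\label{lower}
(Z,\psi)=0,\qquad (Hf,f)\ge-\zeta(f,\psi)^2\quad\text{for }f\in\dot H^1.
\end{equation}

Let $K\ge\zeta$, and set $\Phi=\chi_MZ/(\chi_MZ,Z)$. Then $\|\Phi\|^2\le1/(\chi_MZ,Z)$, which tends to $0$ as $M\to\infty$ because $Z\notin L^2$. We fix $M=M(K)$ so that
\begin{equation}\label{Phi}
\Phi\in C_c^\infty,\qquad (Z,\Phi)=1,\qquad\|\Phi\|\le1/K.
\end{equation}
The next lemma is standard. It is proved in the Appendix.

\begin{lemma}[Coercivity]\label{coer}
If $g\in\dot H^1$ is smooth, $Hg\in L^2$ and $(g,\Phi)=0$, then
\begin{equation}\label{coer1}
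\|\nabla g\|^2\lesssim(Hg,g)+2\zeta(g,\psi)^2,
\end{equation}
\begin{equation}\label{coer2}
\int Q^2g^2\lesssim\|\nabla g\|\,\|Hg\|.
\end{equation}
\end{lemma}

\section{Trapped solutions}

\subsection{The decomposition}\label{sdec}
Given $u\in H^\infty$ and $\la>0$, define $w$, $v$, $a$ and $g$ by
\begin{equation}\label{dec}
u=Q_\la+w,\qquad v=\Delta u+u^3=aZ_\la+g,\qquad \big(g,\Phi(\cdot/\la)\big)=0.
\end{equation}
Then $w,g\in\dot H^1$ and $H_\la g=H_\la v\in H^\infty$. When $a>0$ we set
$$b=\la a,\qquad X=\frac\la{a^3}(H_\la g,g),\qquad Y=\frac\la{a^2}\|H_\la g\|,\qquad\kappa=\frac{(g,\psi(\cdot/\la))}{\la\,b^{3/2}}.$$
These are the small parameter, the normalized energy of $g$, its dissipation, and the unstable mode.

\begin{definition}[Trapped functions]
We call $u$ trapped if, for some $\la>0$ with $w(\la)=0$, we have $a>0$ and
\begin{equation}\label{trap}
b+\|\nabla w\|+\la\|w\|_{L^\infty}\le\delta,\qquad X\le K,\qquad|\kappa|\le1.
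\end{equation}
\end{definition}

The quantity $Y$ and all those in \eqref{trap} are invariant under scaling. {\it To prove a scale invariant estimate at a given time, we may therefore assume that $\la=1$, and hence $a=b$, at that time.} We shall do so repeatedly. Also, since $\delta$ is chosen after $K$, any term $O(b^\gamma)$ with a fixed $\gamma>0$ is at most $1/K$ in absolute value.

\begin{lemma}[Bounds at a fixed time]\label{static}
Let $u$ be trapped with $\la=1$, and let $P=3(u^2-Q^2)$. Then
\begin{gather}
|X|\le K,\qquad\|\nabla g\|\lesssim b^{3/2},\label{gb}\\
|w-bT_1|\lesssim b^{3/2}\jr,\qquad\|w\|_{L^\infty}\lesssim b^{3/4},\qquad|w|\le Cb\jr^{1/2},\label{wb}\\
|\partial_rw|\lesssim b\ \text{ on }[0,1],\qquad\|Pv\|\le Cb^2,\qquad\int|P|v^2\lesssim b^3.\label{Pb}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{lower} we have $X\ge-\zeta$. This and \eqref{coer1} give \eqref{gb}.

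\step{1}{Proof of \eqref{wb}}
By \eqref{hardy} and \eqref{trap}, $\jr|w|\le\delta$. Expanding $v=\Delta u+u^3$ gives
\begin{equation}\label{ell}
v=-Hw+(3Q+w)w^2.
\end{equation}
Hence $\eta=w-bT_1$ solves $H\eta=-g+(3Q+w)w^2$, and $\eta(1)=0$. The number $A=\sup|\eta|/\jr$ is finite. By \eqref{G} and \eqref{hardy},
\begin{equation}\label{A}
A\le C\big(\|\nabla g\|+\|w\|_{L^\infty}^2\big).
\end{equation}
At each point, either $|w|\le2|\eta|$ or $|w|\le2b|T_1|$. In these two cases we have, respectively,
$$w^2\le2A\jr|w|\le2\delta A,\qquad\quad w^2\le(2b|T_1|)^{3/2}\jr^{-1/2}\le Cb^{3/2}.$$
So $\|w\|_{L^\infty}^2\le2\delta A+Cb^{3/2}$. For small $\delta$, \eqref{A} and \eqref{gb} now give $A+\|w\|_{L^\infty}^2\lesssim b^{3/2}$. This proves the first two bounds. The third is clear in the second case. In the first case it follows from $w^2\le2A\jr\|w\|_{L^\infty}\lesssim b^{9/4}\jr$.

\step{2}{Proof of \eqref{Pb}}
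On $(0,1]$ we have $|\Delta w|=|v-(u^3-Q^3)|\lesssim b/r$, and one integration gives $|\partial_rw|\lesssim b$. Next, $|P|\le C|w|/\jr$, so that
$$\|Pv\|\le Cb^2\|\jr^{-5/2}\|+C\|w\|_{L^\infty}\|g/r\|\le Cb^2+O(b^{9/4}),$$
$$\int|P|v^2\le Cb^3\int\jr^{-9/2}+C\|g/r\|^2\lesssim b^3.\qedhere$$
\end{proof}

The scale of a trapped function is unique. Indeed, $w(\la)=0$ means that $\la$ is a root of $ru(r)=Q(1)$. When $\la=1$, the lemma gives $\partial_r(ru)=Z+O(b)>0$ on $[0,1]$. So $\la$ is the first root, and it is simple. By the implicit function theorem, the first root is a $C^1$ function of $u$ on an $H^4$ neighbourhood of the set of trapped functions. We take it as the definition of $\la$ there. All the quantities in \eqref{trap} are then continuous on this neighbourhood, and $\la$, $a$, $X$, $\kappa$ are $C^1$ in time along the flow.

\subsection{Equation for $g$ and modulation equations}
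Let $u$ now solve \eqref{eq}, so that $v=\partial_tu$. At a time when $\la=1$ we have $v_t+Hv=Pv$. Differentiating \eqref{dec} at such a time gives
\begin{gather}
w_t=g+(b+\la_t)Z,\label{wt}\\
g_t+a_tZ=-Hg+F,\qquad F:=Pv+b\la_t\widetilde Z.\label{gt}
\end{gather}
The next lemma shows that $\la$ decreases. We may thus use
$$s=-\log\la$$
as a time variable. Derivatives in $s$ are taken at fixed $r$.

\begin{lemma}[Modulation equations]\label{mod}
At any time when $u$ is trapped,
\begin{gather}
\la_t=-a\big(1+O(\sqrt b)\big),\qquad\|\nabla w_s\|\lesssim\sqrt b,\label{modl}\\
\frac{|a_s|}a\le\frac CK(1+Y),\qquad\la^2\frac{|a_t|}a\lesssim\sqrt b.\label{moda}
\end{gather}
If $\la=1$ at that time, then $\|F\|\le Cb^2$.
\end{lemma}

\begin{proof}
Assume that $\la=1$.

\step{1}{Law for $\la$}
Differentiate $w(t,\la(t))=0$ and use \eqref{wt}:
$$(b+\la_t)\big(Z(1)+\partial_rw(1)\big)=b\,\partial_rw(1)-g(1)=O(b^{3/2}).$$
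Hence $b+\la_t=O(b^{3/2})$, and $\|\nabla w_t\|\lesssim b^{3/2}$ by \eqref{wt}. Since $ds/dt=-\la_t$, this proves \eqref{modl}. The bound on $F$ follows from \eqref{Pb}, \eqref{res} and $|\la_t|\le2b$.

\step{2}{Law for $a$}
Differentiating the orthogonality condition in \eqref{dec} gives $(g_t,\Phi)=\la_t(g,r\Phi')=O(b^{5/2})$. We pair \eqref{gt} with $\Phi$ and obtain
$$a_t=(F,\Phi)-(Hg,\Phi)+O(b^{5/2}).$$
By \eqref{Phi}, $|a_t|\le K^{-1}b^2(C+Y)$. This is the first bound in \eqref{moda}. For the second, use instead $(Hg,\Phi)=(g,H\Phi)=O(b^{3/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We deduce the theorem from the following statement, which is proved in Sections \ref{sdata}--\ref{sboot}.

\begin{proposition}[Existence of a trapped solution]\label{prop}
Let $K$ be large enough. For every sufficiently small $\delta>0$ there is a radial $u_0\in C_c^\infty$, with $\la(0)=1$, whose solution is trapped on its whole interval of existence $[0,T)$ and satisfies there
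\begin{equation}\label{slow}
\Big|\log\frac{a(s_2)}{a(s_1)}\Big|\le\frac12(1+s_2-s_1)\qquad\text{for }s_1\le s_2.
\end{equation}
\end{proposition}

Let $u$ be this solution.

\step{1}{Blow up in finite time}
If $f$ is either of the functions $b=ae^{-s}$ and $\la/a=e^{-s}/a$, then \eqref{slow} gives
\begin{equation}\label{exp}
\tfrac12e^{-3(s_2-s_1)/2}\le f(s_2)/f(s_1)\le2e^{-(s_2-s_1)/2}.
\end{equation}
By \eqref{modl}, $dt/ds\approx\la/a$. Hence $T<\infty$. Thus $\|u\|_{L^\infty}\approx1/\la$ is unbounded, so $s\to\infty$ and $b\to0$ as $t\to T$. Integrating $dt/ds$ from $s$ to $\infty$, we get
\begin{equation}\label{tau}
\tau:=T-t\approx\frac\la a=\frac{\la^2}b.
\end{equation}
In particular $\sqrt\tau\,\|u\|_{L^\infty}\approx b^{-1/2}\to\infty$, and the blow up is of type II.

\step{2}{The blow up speed}
Let
$$\rho=\frac1{8\tau^2}e^{-r^2/4\tau},\qquad m(t)=\int w\rho.$$
Then $\rho_t=-\Delta\rho$, and
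$$\int\rho=1,\qquad\int r^{-2}\rho=\frac1{4\tau},\qquad\int r^k\rho=C_k\tau^{k/2}\quad(k>-4).$$
We claim that
\begin{equation}\label{m}
m=-2a\big(|\log b|+O(1)\big),\qquad\tau m_t=2a\big(1+O(b^{1/4})\big).
\end{equation}
Both relations are scale invariant. So we assume that $\la=1$, and then $\tau\approx1/b$. By \eqref{wb} and \eqref{T1},
$$m=-4b\int\log\jr\,\rho+O\big(b+b^{3/2}\sqrt\tau\big)=-2b\log\tau+O(b).$$
This is the first relation. For the second, we have $|Z+8r^{-2}|\le Cr^{-3}$ and $|u^3-Q^3|\le C(Q^2|w|+|w|^3)$. With \eqref{modl} and the last bound in \eqref{wb}, this gives
$$w_t-\Delta w=\la_tZ+u^3-Q^3=\frac{8b}{r^2}+O\Big(\frac{b^{3/2}}{r^2}+\frac b{r^3}+b^3\jr^{3/2}\Big).$$
Therefore $m_t=\int(w_t-\Delta w)\rho=2b/\tau+O(b^{9/4})$, and \eqref{m} is proved.

We return to the original scale and set $\ell=-\log\tau$. For the rest of this step $t$ is close to $T$, and constants may depend on $u_0$. Dividing the relations \eqref{m} gives
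\begin{equation}\label{ode}
\frac d{d\ell}\log|m|=-\frac1{|\log b|}+O\Big(\frac1{|\log b|^2}\Big).
\end{equation}
By the definition of $b$ and by \eqref{tau},
\begin{equation}\label{logs}
|\log b|=s-\log a,\qquad\ell=s+\log a+O(1).
\end{equation}
Since $|\log a|\le s/2+O(1)$ by \eqref{slow}, we have $|\log b|\approx\ell$. Then \eqref{ode} gives $\log|m|=O(\log\ell)$, and \eqref{m} gives $\log a=O(\log\ell)$. Going back to \eqref{logs}, we find $|\log b|=\ell+O(\log\ell)$. So \eqref{ode} becomes
$$\frac d{d\ell}\log(\ell|m|)=O\Big(\frac{\log\ell}{\ell^2}\Big).$$
The right side is integrable. Hence $\ell|m|\to2c$ for some $c\in(0,\infty)$. By \eqref{m} and \eqref{modl},
\begin{equation}\label{speed}
-\la_t=(1+o(1))\,a=\frac{c+o(1)}{|\log(T-t)|^2}.
\end{equation}
Integration from $t$ to $T$ gives \eqref{law}.

\step{3}{The asymptotic profile}
By \eqref{modl} and \eqref{exp}, $\int_0^\infty\|\nabla w_s\|\,ds<\infty$. So $w(t)$ has a limit $u^*$ in $\dot H^1$, with $\|\nabla u^*\|\le\delta$. This is \eqref{conv}.

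When $\la=1$, Lemma \ref{static} gives $\frac12\frac d{dt}\|v\|^2=-(Hg,g)+\int Pv^2=O(b^3)$. By scaling, at all times,
$$\frac d{dt}\|v\|^2\lesssim\frac{a^3}\la\approx\frac{a^2}{T-t}.$$
The right side is integrable by \eqref{speed}, so $\|v\|$ is bounded. Now $\Delta w=v-(u^3-Q_\la^3)$ belongs to $L^2$ at each time. We have $\|Q_\la^2w\|\le Ca$ by \eqref{wb}, and $\|w^3\|\le C\|\nabla w\|^2\|\Delta w\|$ by the Gagliardo--Nirenberg inequality. Hence
$$\|\Delta w\|\le\|v\|+Ca+C\delta^2\|\Delta w\|.$$
So $\|\Delta w\|$ is bounded as $t\to T$, and $\Delta u^*\in L^2$.

\step{4}{The energy}
Since $\|\nabla(u_0-Q)\|\le\delta$, the upper bound in \eqref{energy} holds for small $\delta$. For $f\in\dot H^1$ we have $E(Q_\la+f)\to E(Q)+E(f)$ as $\la\to0$. Indeed, this is clear for $f\in C_c^\infty(\R^4\setminus\{0\})$, and it extends by density. Hence $E(u(t))\to E(Q)+E(u^*)$. As $u^*$ is small, Sobolev's inequality gives $E(u^*)\ge0$. Finally, $E(u(t))$ is nonincreasing, and it is not constant because $\partial_tu\ne0$. Thus $E(u_0)>E(Q)$, and Theorem \ref{main} is proved.\qed

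\section{The initial data}\label{sdata}

Fix $\xi\in C_c^\infty(\{|x|<1\})$ with $(\xi,\psi)=1/\zeta$, so that $(-H\xi,\psi)=1$. For $b_0>0$ and $\theta\in[-2,2]$, let
\begin{equation}\label{data}
u_0^\theta=\chi_B\,(Q+b_0T_1)+\theta b_0^{3/2}\xi,\qquad B=b_0^{-2/3}.
\end{equation}
From now on, $o(1)$ refers to the limit $b_0\to0$ with $K$ fixed, and is uniform in $\theta$.

\begin{lemma}[Initial bounds]\label{init}
The decomposition \eqref{dec} of $u_0^\theta$ with $\la=1$ satisfies $w(1)=0$ and
$$b=b_0(1+o(1)),\qquad\|\nabla w\|+\|w\|_{L^\infty}=o(1),\qquad X\le C,\qquad\kappa=\theta+o(1).$$
\end{lemma}

\begin{proof}
We have
$$w=b_0T_1+\theta b_0^{3/2}\xi+f,\qquad f=(\chi_B-1)(Q+b_0T_1).$$
Each of the three terms vanishes at $r=1$. The function $f$ is supported in $r\ge B$, where $r^{-2}\le b_0$. So \eqref{T1} gives $|\partial_r^kf|\le Cb_0r^{-k}\log r$ there, for $0\le k\le3$. Put $\epsilon=b_0|\log b_0|$. Since $w=-Q$ for $r\ge2B$, we get
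$$|w|+\jr|\partial_rw|\le C\epsilon,\qquad\|\nabla w\|\le C(\epsilon B+B^{-1})=o(1),$$
$$\|\nabla Hf\|\le C\epsilon/B,\qquad\|\nabla(3Qw^2+w^3)\|\le C\epsilon^2.$$
The last two quantities are $o(b_0^{3/2})$. By \eqref{ell},
$$v=b_0Z+b_0^{3/2}(-\theta H\xi+e),\qquad\|\nabla e\|=o(1).$$
The remaining claims follow, because $b=(v,\Phi)$, while $(Hg,g)$ and $(g,\psi)$ do not change when a multiple of $Z$ is added to $g$.
\end{proof}

The initial value $\kappa(0)$ is continuous in $\theta$. So for small $b_0$ there is an interval $I=[\theta_-,\theta_+]\subset[-2,2]$ on which $|\kappa(0)|\le1$, with $\kappa(0)=\pm1$ at $\theta_\pm$. For $K$ large and $b_0$ small, $u_0^\theta$ is trapped for every $\theta\in I$.

\begin{definition}[Exit time]
For $\theta\in I$, let $T(\theta)$ be the lifespan of the solution with datum $u_0^\theta$. Let $t^*(\theta)$ be the supremum of the times $t<T(\theta)$ such that this solution is trapped on $[0,t]$.
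\end{definition}

\section{Lyapunov monotonicity}

\begin{proposition}[Energy inequality]\label{lyap}
There is an absolute constant $C_0$ such that, at any time when $u$ is trapped,
\begin{equation}\label{mono}
X_s+X+Y^2\le C_0.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\la=1$. We differentiate $(H_\la g,g)$ using \eqref{gt}. The term $a_tZ$ does not contribute, because $Z$ lies in the kernel of the form. The right side of \eqref{gt} is in $H^1$, so we may integrate by parts:
$$\frac d{dt}(H_\la g,g)=-2\|Hg\|^2+2(Hg,F)+6\la_t\int QZg^2.$$
By \eqref{coer2} and \eqref{gb}, the last term is $O(b^{9/2}Y)$. Since $\|F\|\le Cb^2$, we obtain
$$\frac d{dt}(H_\la g,g)\le b^4(-2Y^2+CY).$$
Now $ds/dt=b(1+O(\sqrt b))$ and $X=e^{-s}a^{-3}(H_\la g,g)$. Therefore
$$X_s\le-X+3\frac{|a_s|}a|X|-\frac32Y^2+CY.$$
The factor $1/K$ in \eqref{moda} compensates for the bound $|X|\le K$. So the second term on the right is at most $C(1+Y)$. Young's inequality gives \eqref{mono}.
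\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sboot}

\subsection{Improved bounds}

\begin{lemma}[Improved bounds]\label{improved}
Let $K$ be large, then $\delta$ small, then $b_0$ small. For every $\theta\in I$, the bound \eqref{slow} holds on $[0,t^*(\theta))$, together with
\begin{equation}\label{half}
b+\|\nabla w\|+\la\|w\|_{L^\infty}\le\delta/2,\qquad X\le K/2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mono} and Lemma \ref{init}, $X\le\max(X(0),C_0)\le K/2$ if $K$ is large. Let $s_1\le s_2$ and $D=1+s_2-s_1$. Integrating \eqref{mono} and using $|X|\le K$, we get $\int_{s_1}^{s_2}Y^2ds\le2KD$. By \eqref{moda} and Cauchy--Schwarz,
$$\Big|\log\frac{a(s_2)}{a(s_1)}\Big|\le\frac CK\int_{s_1}^{s_2}(1+Y)\,ds\le\frac{CD}{\sqrt K}.$$
This is \eqref{slow} for $K$ large, and we now fix $K$. It follows that $b\le Cb_0e^{-s/2}$. Then \eqref{modl} and \eqref{wb} give
$$\|\nabla w\|\le\|\nabla w(0)\|+O(\sqrt{b_0})=o(1),\qquad\la\|w\|_{L^\infty}\lesssim b_0^{3/4}.$$
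This proves \eqref{half} for small $b_0$.
\end{proof}

\subsection{The unstable mode}

\begin{lemma}[Outgoing property]\label{out}
At any time when $u$ is trapped, $\la^2\kappa_t=\zeta\kappa+O(\sqrt b)$. In particular, $\kappa\kappa_t>0$ if $|\kappa|=1$.
\end{lemma}

\begin{proof}
Assume that $\la=1$. Differentiating $\kappa=\la^{-5/2}a^{-3/2}(g,\psi(\cdot/\la))$ gives
$$\kappa_t=b^{-3/2}\big[(g_t,\psi)-\la_t(g,r\psi')\big]-\Big(\frac52\la_t+\frac32\frac{a_t}a\Big)\kappa.$$
By \eqref{gt} and \eqref{lower}, $(g_t,\psi)=\zeta(g,\psi)+O(b^2)$. The other terms contribute $O(\sqrt b)$, by \eqref{gb} and Lemma \ref{mod}.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{improved}, it is enough to find $\theta\in I$ with $t^*(\theta)=T(\theta)$. Suppose that $t^*(\theta)<T(\theta)$ for every $\theta\in I$.

We first check that $u(t^*)$ is trapped and satisfies \eqref{half}. If $t^*=0$, this follows from Lemma \ref{init}. Otherwise $\la$ decreases on $[0,t^*)$. Its limit is positive, because $\la\|u\|_{L^\infty}\ge Q(1)$ and $u$ is bounded on $[0,t^*]$. By \eqref{slow}, $a$ also stays away from $0$. So all the bounds pass to the limit. If $|\kappa(t^*)|<1$, the solution would remain trapped after $t^*$. Hence $I$ is the disjoint union of the sets
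$$I_\pm=\{\theta\in I:\ \kappa(t^*(\theta))=\pm1\}.$$

By Lemma \ref{out}, $t^*$ is the first time at which $|\kappa|=1$. In particular $\theta_\pm\in I_\pm$. Let $\theta\in I_+$. By the same lemma, for $t_1$ slightly larger than $t^*(\theta)$ the solution stays in the neighbourhood of Section \ref{sdec} up to time $t_1$, with
$$\kappa>-1\ \text{ on }[0,t_1],\qquad\kappa(t_1)>1.$$
By continuous dependence, these properties persist for nearby values of $\theta$. The corresponding solutions exit before time $t_1$, and they do so with $\kappa=1$. Thus $I_+$ is open in $I$, and the same argument applies to $I_-$. This contradicts the connectedness of $I$, and Proposition \ref{prop} is proved.\qed

\appendix
\section{Coercivity estimates}

\begin{proof}[Proof of \eqref{coer1}]
Let $q(f)=(Hf,f)+2\zeta(f,\psi)^2$. By \eqref{lower}, $q(f)\ge\zeta(f,\psi)^2\ge0$ on $\dot H^1$. If \eqref{coer1} fails, there is a sequence with $\|\nabla g_n\|=1$, $(g_n,\Phi)=0$, $q(g_n)\to0$ and $g_n\rightharpoonup g$ in $\dot H^1$. Rellich's theorem and \eqref{hardy} give $\int Q^2g_n^2\to\int Q^2g^2$. Hence $3\int Q^2g^2\ge1$ and $q(g)\le0$. So $g$ is a nonzero minimizer of $q$, and $(g,\psi)=0$. Its Euler--Lagrange equation is then $Hg=0$. Being radial and regular at the origin, $g$ is a multiple of $Z$. This contradicts $(g,\Phi)=0$.
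\end{proof}

\begin{proof}[Proof of \eqref{coer2}]
By Lemma \ref{green}, $g=\cG(Hg)+\beta Z$ for some $\beta\in\R$. Pairing with $\Phi$ and using \eqref{G}, we get $|\beta|\lesssim\|Hg\|$. Hence $|g|\lesssim(1+|\log r|)^{1/2}\|Hg\|$. We also have $|g|\le\|\nabla g\|/r$. The product of these two bounds gives \eqref{coer2}, because $\int Q^2r^{-1}(1+|\log r|)^{1/2}<\infty$.
\end{proof}

\end{document}
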